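\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\de}{\,\mathrm{d}}
\let\epsilon\varepsilon
\let\phi\varphi

\title{Admissible nonlinearities in reaction-diffusion-advection systems with different velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion-advection systems on the real line with any number of components and pairwise different velocities. We prove global existence and diffusive decay for small data in $L^1\cap L^\infty$, without weights. All mix-terms and all Burgers-type couplings are allowed, subject to a condition on an explicit matrix of effective cubic coefficients. For two components our hypotheses are necessary and sufficient for the decay estimate we prove, and they decide Lyapunov stability outside one borderline case. For any number of components we characterize the nonlinearities for which small solutions follow the linear flow for all time. The proofs combine an interaction potential with a nonlocal normal form.
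\end{abstract}

\section{Introduction}

Let $n\geq2$. We consider the system
\begin{equation}\label{RDA}
\partial_tu_i=d_i\partial_x^2u_i+c_i\partial_xu_i+f_i(u)+\partial_xg_i(u),\qquad t\geq0,\ x\in\R,\ i=1,\dots,n,
\end{equation}
with $d_i>0$ and \emph{pairwise different} $c_i\in\R$. The maps $f,g\in C^{2,\alpha}_{\rm loc}(\R^n,\R^n)$, $\alpha\in(0,1)$, vanish at $0$ together with their first derivatives. Initial data lie in $X=L^1\cap L^\infty(\R,\R^n)$, with norm $\|\cdot\|_X=\|\cdot\|_1+\|\cdot\|_\infty$. The rest state $u=0$ is \emph{stable} if for each $\eta>0$ all sufficiently small data in $X$ yield global solutions with $\sup_t\|u(t)\|_X\leq\eta$. Otherwise it is \emph{unstable}.

When the velocities coincide, quadratic and cubic terms can cause arbitrarily small solutions to blow up \cite{EL,FUJ}. De Rijk and Schneider \cite{RS1} found that different velocities neutralize \emph{mix-terms}, that is, products involving at least two components. For $n=2$ they proved global existence and decay for data bounded by $\delta(1+|x|)^{-3}$ if all couplings are mix-terms \cite[Theorem 1.2]{RS1}. For data with Gaussian localization they also allowed the couplings $u_j^4$ and $\partial_x(u_j^3)$ \cite[Theorem 1.3]{RS1}. In \cite{RS2} they treated $n$ components with cubic mix-terms and Burgers-type couplings $\partial_x(u_j^2)$, but had to exclude quadratic mix-terms. The outlook of \cite{RS1} asks for quadratic mix-terms with $n\geq3$, for less localized data, and for a characterization of the admissible nonlinearities. We address these three questions.

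\subsection{Effective cubic coefficients}

Let $e_j$ be the $j$-th unit vector. Throughout, we assume that
\[
f_i(se_j)=p_{ij}s^2+b_{ij}s^3+O(|s|^{3+\alpha})\qquad(s\to0)
\]
for some $p_{ij},b_{ij}\in\R$. This holds if $f$ is smooth, and also under the hypotheses of \cite{RS1}. Put $\gamma_{ij}=\frac12\partial_j^2g_i(0)$ and, for $j\neq k$, $a_i^{jk}=\partial_j\partial_kf_i(0)$. We define
\begin{equation}\label{kappa}
\kappa_{ij}=b_{ij}-\sum_{k\neq j}\frac{a_i^{jk}\gamma_{kj}}{c_k-c_j},\qquad J=\{j:\kappa_{ij}\neq0\text{ for some }i\}.
\end{equation}
The first two hypotheses are:
\begin{itemize}
\item[(H1)] $p_{ij}=0$ for all $i,j$;
\item[(H2)] $\kappa_{jj}<0$ for all $j\in J$.
\end{itemize}
Given (H2), let $\Theta$ be the $n\times n$ matrix with $\Theta_{ij}=\kappa_{ij}/|\kappa_{jj}|$ for $j\in J$, $i\neq j$, and with all other entries zero. Let $\rho$ be the spectral radius of $|\Theta|=(|\Theta_{ij}|)$. The third hypothesis is:
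\begin{itemize}
\item[(H3)] $\rho<1$.
\end{itemize}
Note that (H2) and (H3) hold if $\kappa=0$.

\subsection{Global existence and decay}

A \emph{diffusion wave} of the $i$-th family is an integrable solution of $\beta_t=d_i\beta_{xx}+c_i\beta_x+\gamma_{ii}(\beta^2)_x$ of the form $t^{-1/2}\psi((x+c_it)/\sqrt t)$.

\begin{theorem}\label{T1}
Assume \textup{(H1)--(H3)}. There are $C,\delta>0$ such that each $u_0\in X$ with $\|u_0\|_X\leq\delta$ yields a global solution of \eqref{RDA} with
\begin{equation}\label{main}
\sup_{t\geq0}\left(\|u(t)\|_1+\sqrt{1+t}\,\|u(t)\|_\infty\right)+\int_0^\infty\left|\int_\R f(u)\de x\right|\de t\leq C\|u_0\|_X.
\end{equation}
Moreover, $\|u_i(t)-\beta_i(t)\|_1\to0$ as $t\to\infty$ for some diffusion waves $\beta_i$, and $\beta_i=0$ for $i\in J$.
\end{theorem}

The last term in \eqref{main} is the total variation in time of the mass $\int u\de x$.

Theorem~\ref{T1} contains the global existence statements and the $L^1$- and $L^\infty$-bounds of \cite[Theorems 1.2, 1.3 and 1.5]{RS1}, now for unweighted data. In the first two of these $\kappa=0$. The third concerns a particular system in which only $\kappa_{11}$ is nonzero, and its sign condition is $\kappa_{11}<0$. The nonlinearities of \cite{RS2} also have $\kappa=0$; their terms in nondivergence form are covered by Remark~\ref{nondiv}. We do not recover the pointwise bounds of \cite{RS1,RS2}, which need localized data, and the data in \cite{RS2} need not be integrable.

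\subsection{Instability}

\begin{theorem}\label{T2}
The rest state of \eqref{RDA} is unstable in each of the following cases.
\begin{itemize}
\item[(a)] \textup{(H1)} fails.
\item[(b)] \textup{(H1)} holds and \textup{(H2)} fails.
\item[(c)] \textup{(H1)} and \textup{(H2)} hold, $\rho>1$, and either $n=2$ or $\kappa_{ij}\geq0$ for all $i\neq j$.
\end{itemize}
\end{theorem}

Growth was shown in \cite[Theorem 1.4]{RS1} for all nontrivial nonnegative solutions of the system with $f=(u_2^2,u_1^2)$ and $g=0$. Theorem~\ref{T2} requires no order-preserving structure and includes cubic couplings. On the other hand, it uses special, widely spread data, which are small in $X$ but not in the weighted spaces of \cite{RS1}.

\subsection{Characterization of admissible nonlinearities}

For $n=2$, (H3) is automatic unless $J=\{1,2\}$, in which case it reads $|\kappa_{12}\kappa_{21}|<\kappa_{11}\kappa_{22}$.

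\begin{corollary}\label{C1}
Let $n=2$. Estimate \eqref{main} holds for all small data if and only if \textup{(H1)--(H3)} hold. These hypotheses are also equivalent to stability, except in the borderline case
\begin{equation}\label{border}
p=0,\qquad\kappa_{11},\kappa_{22}<0,\qquad|\kappa_{12}\kappa_{21}|=\kappa_{11}\kappa_{22}.
\end{equation}
In this case the rest state is stable if $a_1^{12}=a_2^{12}=0$.
\end{corollary}

For instance, if $f=(-u_1^3+ku_2^3,\,k'u_1^3-u_2^3)$ and $g$ is arbitrary, the rest state is stable if and only if $|kk'|\leq1$.

For general $n$ we determine exactly when the linear dynamics controls the nonlinearity. Let $u_{\rm lin}$ solve \eqref{RDA} with $f=g=0$ and the same datum as $u$.

\begin{corollary}\label{C2}
The following are equivalent.
\begin{itemize}
\item[(i)] $p=0$ and $\kappa=0$.
\item[(ii)] Small solutions are global and $\sup_t\|u(t)-u_{\rm lin}(t)\|_X=O(\|u_0\|_X^2)$.
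\item[(iii)] Small solutions are global and $\sup_t\|u(t)-u_{\rm lin}(t)\|_X=o(\|u_0\|_X)$.
\end{itemize}
\end{corollary}

\subsection{Set-up}

Section~\ref{s:loc} recalls the local theory and \S\ref{s:ill} explains the role of $\kappa$ and $\Theta$. Theorems~\ref{T1} and~\ref{T2} are proved in \S\ref{s:T1} and \S\ref{s:T2}, and the corollaries in \S\ref{s:cor}. Open cases are listed in \S\ref{s:out}.

\subsection{Related methods}

Differences in velocities are exploited in \cite{RS1} by pointwise estimates, and in \cite{RS2} by oscillations in Fourier space. The latter approach was recently applied to planar roll waves \cite{BUK}. We use space-time $L^1$-estimates instead, borrowing from hyperbolic theory. Tartar proved global existence for small $L^1$-data in semilinear hyperbolic systems whose quadratic terms couple different velocities; see \cite{BS}. The viscous interaction estimate \eqref{inter} is due to Bianchini and Bressan \cite[Lemma 7.1]{BB}; see \cite{HJ} for nonconstant viscosities. Our normal form is a nonlocal version of the substitution in the proof of \cite[Theorem 1.5]{RS1}. The nonlocal version loses no derivatives when $d_i\neq d_j$.

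\section{Local existence and notation}\label{s:loc}

Write $|u|=\max_k|u_k|$ and $\El_i=\partial_t-d_i\partial_x^2-c_i\partial_x$. The kernel $G_i(x,t)=(4\pi d_it)^{-1/2}e^{-(x+c_it)^2/(4d_it)}$ satisfies $\|G_i(t)\|_\infty+\|\partial_xG_i(t)\|_1\leq Ct^{-1/2}$. On a time interval $I=[s,s']$ we set
\[
S_iF(t)=\int_s^tG_i(t-\sigma)*F(\sigma)\de\sigma,
\]
and $\iint_I$ denotes integration over $\R\times I$. Constants $c,C>0$ depend only on the system, unless a subscript indicates otherwise.

We use the standard local theory, obtained by a contraction argument in Duhamel's formula and parabolic smoothing. Each $u_0\in X$ yields a unique maximal solution, which can be continued as long as $\|u(t)\|_\infty$ stays bounded. For $t>0$ it is classical, and $u,u_t,u_x,u_{xx}$ are continuous in $t$ with values in $X$. The norms $\|u(t)\|_1$ and $\|u(t)\|_\infty$ are continuous up to $t=0$, and $\|u_x(t)\|_X=O(t^{-1/2})$ as $t\downarrow0$.

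We also use Kato's inequality: if $\El_i\phi=(B\phi)_x+F$, then $\El_i|\phi|\leq(B|\phi|)_x+F\operatorname{sgn}\phi$ in distributions.

\section{Illustration of the main ideas}\label{s:ill}

This section is heuristic and is not used in the proofs. Two waves with different velocities cross only once, so their product is integrable in space-time. However, the flux $\gamma_{kj}(u_j^2)_x$ creates a contribution $-\gamma_{kj}u_j^2/(c_k-c_j)$ to $u_k$ that travels with $u_j$. Inserting it into $a_i^{jk}u_ju_k$ gives a pure cube. This explains \eqref{kappa}.

If $\kappa_{jj}<0$, a wave of mass $m$ in the $j$-th component is eventually absorbed, and meanwhile deposits the mass $\Theta_{ij}m$ in the $i$-th component. Mass deposited around time $t$ is spread over a length of order $t$. It is therefore not absorbed before times of order $t^2$. For suitably spread data the vector of masses is thus multiplied by $\Theta$ whenever time is squared.

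\section{Proof of Theorem~\ref{T1}}\label{s:T1}

\subsection{Plan of proof}

As \eqref{RDA} is autonomous, we may prescribe the datum at a time $T\geq1$. Theorem~\ref{T1} only needs $T=1$, but large $T$ will be used in \S\ref{s:T2}. For a solution on $[T,T']$ put
\[
\epsilon(t)=\|u(t)\|_1+\sqrt t\,\|u(t)\|_\infty,\qquad N=\sup_{[T,T']}\epsilon(t),\qquad\M(u)=\sum_{j<k}|u_ju_k|.
\]
A \emph{block} is an interval $I=[s,s']\subset[T,T']$ with $s'\leq2s$. We first estimate $u$ on blocks. We then derive a normal form whose remainder is summable over dyadic blocks, and close the argument with Kato's inequality. All constants are independent of $T$ and $T'$.

Under (H1), Taylor's theorem gives, for $|u|\leq1$,
\begin{align}
f_i(u)&=\sum_jb_{ij}u_j^3+\sum_{j<k}a_i^{jk}u_ju_k+O\big(|u|^{3+\alpha}+|u|^\alpha\M(u)\big),\label{Tf}\\
\partial_xg_i(u)&=\sum_j\gamma_{ij}(u_j^2)_x+O\Big(|u|^{1+\alpha}|u_x|+\sum_{j\neq k}|u_k||\partial_xu_j|\Big).\label{Tg}
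\end{align}

\subsection{Linear estimates}

For $i\neq j$ let $P_{ij}=\big(c_i-c_j+(d_i-d_j)\partial_x\big)^{-1}$, that is,
\[
P_{ij}h(x)=\frac1{c_i-c_j}\int_0^\infty e^{-\sigma}h\Big(x-\sigma\frac{d_i-d_j}{c_i-c_j}\Big)\de\sigma.
\]
This operator is bounded on every $L^q$. Since $\El_j-\El_i=\partial_xP_{ij}^{-1}$, we have
\begin{equation}\label{P}
\El_iP_{ij}h=P_{ij}\El_jh-h_x,\qquad P_{ij}h=\frac{h-(d_i-d_j)P_{ij}h_x}{c_i-c_j}.
\end{equation}

If $\El_i\phi=(B\phi)_x+F$ on $I=[s,s']$, we write $[\phi]=\|\phi(s)\|_1+\iint_I|F|$. The drift $B$ is zero unless specified. By Kato's inequality $\|\phi(t)\|_1\leq[\phi]$ on $I$.

\begin{lemma}\label{L:trans}
Let $i\neq j$, and let $\El_i\phi=(B\phi)_x+F$ and $\El_j\psi=(\tilde B\psi)_x+\tilde F$ on $I$, with $|B|,|\tilde B|\leq|c_i-c_j|/4$. Then
\begin{equation}\label{inter}
\iint_I|\phi\psi|\leq C[\phi][\psi].
\end{equation}
If $\tilde B=0$, then also
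\begin{equation}\label{cross}
\sup_{\R\times I}S_i|\psi|\leq C[\psi].
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{inter} we may assume $\bar c=c_i-c_j>0$. Put $\bar d=d_i+d_j$ and $\omega(z)=\frac2{\bar c}\min\{1,e^{\bar cz/(2\bar d)}\}$. Then $\omega'\geq0$ and $\bar d\omega''-\frac{\bar c}2\omega'=-\delta_0$. Since $\bar c+B(x)-\tilde B(y)\geq\bar c/2$, Kato's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\iint\omega(x-y)|\phi(x)||\psi(y)|\de x\de y+\int|\phi\psi|\de x\leq\frac2{\bar c}\big(\|F\|_1\|\psi\|_1+\|\tilde F\|_1\|\phi\|_1\big).
\]
Integration in time yields \eqref{inter}.

For \eqref{cross}, the Fourier transform shows that
\[
\int_0^tG_i(t-\sigma)*G_j(\sigma)\de\sigma=P_{ij}\int_{-\infty}^{\,\cdot}(G_i-G_j)(y,t)\de y.
\]
The right side is bounded by $1/|c_i-c_j|$. Now use $|\psi(t)|\leq G_j(t-s)*|\psi(s)|+S_j|\tilde F|(t)$.
\end{proof}

\subsection{Nonlinear estimates on blocks}

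\begin{lemma}\label{L:block}
Assume \textup{(H1)} and let $N$ be small. On each block $I=[s,s']$ we have $[u_i]\leq CN$ and
\begin{gather}
\iint_I|u_x|^2\leq CN^2s^{-1/2},\qquad\iint_I\big(\M(u)+|u||u_x|+|\El_iu_i|\big)\leq CN^2,\label{B1}\\
\iint_I|u_k||\partial_xu_j|\leq CN^2s^{-1/4}\qquad(j\neq k),\label{B2}\\
\|u_i(t)-G_i(t-s)*u_i(s)\|_\infty\leq CN^2s^{-1/2}\qquad(t\in I).\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\iint_I|u|^2\leq CN^2s^{1/2}$ and $\iint_I|u|^3\leq CN^3$. Put $\I=\iint_I\M(u)$ and suppose first that $\I\leq N$. By \eqref{Tf}, $\iint_I|f(u)|\leq C(\I+N^3)$. Multiplying \eqref{RDA} by $u_i$ and using Young's inequality, we get
\[
\iint_I|u_x|^2\leq C\Big(\|u(s)\|_2^2+\iint_I|u||f(u)|+\iint_I|u|^4\Big)\leq CN^2s^{-1/2}.
\]
Hence $\iint_I|\partial_xg(u)|\leq C\iint_I|u||u_x|\leq CN^2$, and so $[u_i]\leq CN$. Then \eqref{inter} gives $\I\leq CN^2\leq N/2$. By continuity in $s'$, the assumption $\I\leq N$ always holds, and \eqref{B1} follows.

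For \eqref{B2} let $\tau=\sqrt s$. The times $t\leq s+\tau$ contribute at most $CN^2s^{-1/4}$, by Cauchy--Schwarz and \eqref{B1}. For $t\geq s+\tau$ write
\[
\partial_xu_j(t)=\phi(t)+\int_{t-\tau}^t\partial_xG_j(t-\sigma)*\El_ju_j(\sigma)\de\sigma,\qquad\phi(t)=\partial_xG_j(\tau)*u_j(t-\tau).
\]
With respect to $\El_j$ we have $[\phi]\leq C\tau^{-1/2}N$. So \eqref{inter} gives $\iint|\phi u_k|\leq CN^2s^{-1/4}$. The second term has space-time $L^1$-norm at most $C\tau^{1/2}N^2$, and $|u_k|\leq Ns^{-1/2}$. This proves \eqref{B2}.

Finally, $\M(u)\leq CNs^{-1/2}\sum_{k\neq i}|u_k|$. Thus \eqref{cross} yields $S_i\M(u)\leq CN^2s^{-1/2}$. Also $S_i|u|^3+|S_i\partial_xg_i(u)|\leq CN^2s^{-1/2}$ by the bounds on $G_i$. This proves \eqref{B3}.
\end{proof}

Taking $s=\max\{T,t/2\}$ in \eqref{B3}, we find for small $N$ that
\begin{equation}\label{sup}
N\leq C\Big(\epsilon(T)+\sup_{[T,T']}\|u\|_1\Big),\qquad\epsilon(t)\leq C\Big(\sup_{[T,T']}\|u\|_1+N^2\Big)\quad\text{for }t\geq2T.
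\end{equation}

\subsection{The normal form}

Define
\[
w=u+q,\qquad q_i=\sum_{j\neq i}\gamma_{ij}P_{ij}(u_j^2).
\]
Then $\|q\|_1+\sqrt t\|q\|_\infty\leq CN^2t^{-1/2}$ and $\|q_x\|_2\leq CNt^{-1/2}\|u_x\|_2$. In particular,
\begin{equation}\label{cubes}
\iint_{[T,T']}|w_j^3-u_j^3|\leq CN^4T^{-1/2}.
\end{equation}
By \eqref{P} we also have
\begin{equation}\label{q}
q_k=\sum_{l\neq k}\frac{\gamma_{kl}}{c_k-c_l}u_l^2+\tilde q_k,\qquad\|\tilde q\|_1\leq C\int|u||u_x|\de x.
\end{equation}
Put $E_j=\iint_{[T,T']}|w_j|^3$, $E=\sum_{j\in J}E_j$ and $D=N+E$.

\begin{proposition}\label{P:NF}
Assume \textup{(H1)}. If $D$ is small, then
\begin{equation}\label{NF}
\El_iw_i=\gamma_{ii}(w_i^2)_x+\sum_{j\in J}\kappa_{ij}w_j^3+R_i,\qquad\iint_{[T,T']}|R_i|\leq CD^2.
\end{equation}
In particular, $[w_i]\leq CD$ on $[T,T']$, with drift $\gamma_{ii}w_i$. If all $a_i^{jk}$ vanish, it suffices that $N$ is small, and \eqref{NF} holds with $N^2$ in place of $D^2$.
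\end{proposition}

\begin{proof}
Write $F\equiv\tilde F$ if $\iint_I|F-\tilde F|\leq CN^2s^{-\alpha/4}$ on every block. Summing over dyadic blocks then gives $\iint_{[T,T']}|F-\tilde F|\leq CN^2$.

By \eqref{B1},
\begin{equation}\label{Lu2}
\El_j(u_j^2)=2u_j\El_ju_j-2d_j(\partial_xu_j)^2\equiv0.
\end{equation}
Hence \eqref{P} gives $\El_iq_i\equiv-\sum_{j\neq i}\gamma_{ij}(u_j^2)_x$. The error terms in \eqref{Tf} and \eqref{Tg} are $\equiv0$ by \eqref{B1} and \eqref{B2}. Therefore
\[
\El_iw_i\equiv\gamma_{ii}(u_i^2)_x+\sum_jb_{ij}u_j^3+\sum_{j<k}a_i^{jk}u_ju_k.
\]
The bounds on $q$ give $(u_i^2)_x\equiv(w_i^2)_x$, $u_j^3\equiv w_j^3$ and $q_jq_k\equiv0$. For $j\neq k$, \eqref{q} and \eqref{B1} give $u_jq_k\equiv\gamma_{kj}u_j^3/(c_k-c_j)$. We insert $u_ju_k=w_jw_k-u_jq_k-u_kq_j-q_jq_k$ and obtain
\[
\El_iw_i\equiv\gamma_{ii}(w_i^2)_x+\sum_{j\in J}\kappa_{ij}w_j^3+\sum_{j<k}a_i^{jk}w_jw_k.
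\]
This proves the last assertion.

In general, let $\I(t)=\iint_{[T,t]}\M(w)$. On $[T,t]$ we have $[w_i]\leq C(D+\I(t))$, with the small drift $\gamma_{ii}w_i$. So \eqref{inter} yields $\I(t)\leq C(D+\I(t))^2$. Since $\I$ is continuous and $\I(T)=0$, we conclude that $\I(T')\leq CD^2$.
\end{proof}

\subsection{Conclusion}

Take $T=1$, so that $\epsilon(1)=\|u_0\|_X$, and suppose that $D$ is small on $[1,T']$. By (H2), \eqref{NF} and Kato's inequality,
\begin{equation}\label{kato}
\|w_i(T')\|_1+|\kappa_{ii}|E_i\leq\|w_i(1)\|_1+\sum_{j\in J}|\Theta_{ij}||\kappa_{jj}|E_j+\iint|R_i|.
\end{equation}
By (H3), the row vector $\lambda=(1,\dots,1)\sum_{k\geq0}|\Theta|^k$ is well defined and positive, and $\lambda-\lambda|\Theta|=(1,\dots,1)$. Multiplying \eqref{kato} by $\lambda_i$ and summing gives $\|w(T')\|_1+E\leq C(\epsilon(1)+D^2)$. The same holds on subintervals $[1,t]$, so \eqref{sup} yields
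\[
D\leq C\big(\epsilon(1)+D^2\big).
\]
Now $D$ is continuous in $T'$ and equals $\epsilon(1)$ at $T'=1$. For small $\epsilon(1)$ it follows that $D\leq C\epsilon(1)$ throughout, and the solution is global. Moreover,
\[
\int f_i(u)\de x=\frac{\mathrm d}{\mathrm dt}\int w_i\de x-\sum_{j\neq i}\frac{\gamma_{ij}}{c_i-c_j}\int\El_j(u_j^2)\de x.
\]
By \eqref{NF} and \eqref{Lu2}, this has $L^1$-norm in time at most $C\epsilon(1)$. This proves \eqref{main}.

We have shown that $\El_iw_i=\gamma_{ii}(w_i^2)_x+F_i$ with $F_i\in L^1(\R\times[1,\infty))$. Hence $m_i=\lim_{t\to\infty}\int w_i\de x$ exists. For $t\geq s$, Kato's inequality shows that $w_i(t)$ is within $\iint_{[s,\infty)}|F_i|$, in $L^1$, of the solution of the unforced Burgers equation with datum $w_i(s)$. That solution approaches in $L^1$ the diffusion wave of the same mass, and the wave depends continuously on its mass \cite{EZ,HOPF}. Letting $s\to\infty$ shows that $w_i$, and thus $u_i$, approaches the wave $\beta_i$ of mass $m_i$. If $m_i\neq0$, H\"older's inequality gives $\liminf t\|w_i(t)\|_3^3>0$. For $i\in J$ this contradicts $E<\infty$. \qed

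\begin{remark}\label{nondiv}
One may add to \eqref{RDA} a $C^2$-term $h(u,u_x)$ with
\[
|h|\leq C\Big(|u_x|^2+|u|^2|u_x|+\sum_{j\neq k}|u_k||\partial_xu_j|\Big)
\]
near $0$. Then $u_0'$ should be bounded and uniformly continuous, $\|u_0'\|_\infty$ is added to $\|u_0\|_X$, and $f+h$ replaces $f$ in \eqref{main}.

To see this, add $\sqrt t\|u_x\|_\infty$ to $\epsilon(t)$. Since $|h|\leq C(|u_x|^2+|u||u_x|)$, the proofs of \eqref{B1} and \eqref{B2} go through. They give $\iint_I|h|\leq CN^2s^{-1/4}$, so $h\equiv0$. As $|h|\leq CN^2/s$, splitting $S_ih_i(t)$ at time $t-\sqrt s$ preserves \eqref{B3}. Finally, Duhamel's formula gives $\|u_x(t)\|_\infty\leq C(\|u(t-1)\|_\infty+N^2/t)$ for $t\geq2$, and $\|u_x(t)\|_\infty\leq\|u_0'\|_\infty+CN^2$ for $t\leq2$.
\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{s:T2}

\subsection{Plan of proof}

In each case we find $\eta>0$ and arbitrarily small data whose solutions leave the ball of radius $\eta$ in $X$. Once an index $j$ is singled out, we write $u'=u-u_je_j$. In \S\S\ref{s:self}--\ref{s:cubic} we pass to a moving frame in which $c_j=0$.

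Fix a smooth function $0\leq\chi\leq1$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Put $\chi_L=\chi((x+c_jt)/L)$. If $\phi,F\geq0$ and $\El_j\phi\leq(B\phi)_x-F$ on $I=[s,s']$, integration by parts gives
\begin{equation}\label{cut}
\int(\chi_L\phi)(s')\de x+\iint_I\chi_LF\leq\int(\chi_L\phi)(s)\de x+C\iint_I\big(L^{-2}+L^{-1}|B|\big)\phi.
\end{equation}

\subsection{Case (a) with some $p_{jj}\neq0$}\label{s:self}

Replacing $u$ by $p_{jj}u$, we may assume $p_{jj}=1$. We fix positive constants $l,A,\theta,\eta$, in this order, and consider a global solution with $\|u(t)\|_X\leq\eta\leq1$ for all $t$. Call a time $t_0$ \emph{$m$-good} if, for some $x_0$,
\[
\|u(t_0)\|_\infty=m,\qquad\|u'(t_0)\|_\infty\leq\theta m,\qquad u_j(x,t_0)\geq m\Big(\tfrac12\mathbf 1_{\{\sqrt m|x-x_0|\leq l\}}-\theta\Big).
\]
There are smooth data of norm $O(\sqrt m)$ for which $t_0=0$ is $m$-good. We show that every $m$-good time is followed by a $2m$-good time. This is incompatible with $\|u\|_\infty\leq\eta$, and so proves instability.

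Let $t_1\leq\infty$ be the first time after $t_0$ with $\|u(t_1)\|_\infty=2m$.

\paragraph{Choice of $l$.} Over a subinterval of $[t_0,t_1]$ of length $b/m$, the nonlinear terms contribute at most $C(b+\sqrt b)m$ to Duhamel's formula. Fix $b$ so that this is at most $m/4$. Then $t_1-t_0>b/m$. If $t_1<\infty$, then $u_j(t_1)$ is within $m/4$ of a function with Lipschitz constant $Cb^{-1/2}m^{3/2}$. Hence there is an $l$, depending only on the system, such that
\begin{equation}\label{bump}
u_j(x_1,t_1)=2m\quad\Longrightarrow\quad u_j(x,t_1)\geq m\ \text{ for }\sqrt{2m}\,|x-x_1|\leq l.
\end{equation}

\paragraph{Choice of $A$.} The solution of $Z_t=d_jZ_{xx}+Z^2$ with datum $\frac12\mathbf 1_{[-l,l]}$ blows up in finite time, as does every nontrivial nonnegative solution \cite{FUJ}. Let $A$ be the first time at which $\|Z\|_\infty=3$.

\paragraph{Decoupling.} Work on $I=[t_0,\min\{t_1,t_0+A/m\}]$. Write $u_k=\psi_k+S_k\partial_xg_k(u)$, where $\El_k\psi_k=f_k(u)$. As $|f(u)|\leq Cm|u|$, we have $[\psi_k]\leq C_A\eta$. Also $|S_k\partial_xg_k(u)|\leq C_Am^{3/2}$. So \eqref{cross} gives $S_i|u_k|\leq C_A(\eta+\sqrt m)$ for $i\neq k$. Since $m\leq\eta$ and $f_i(u)=p_{ii}u_i^2+O(m^3+m\sum_{k\neq i}|u_k|)$, we obtain
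\begin{equation}\label{dec}
\big|u_i(t)-G_i(t-t_0)*u_i(t_0)-p_{ii}S_i(u_i^2)(t)\big|\leq C_A\sqrt\eta\,m\leq\theta m/2
\end{equation}
for all $i$, provided $\eta$ is small in terms of $A$ and $\theta$.

\paragraph{Doubling.} Let $Z^m=mZ(\sqrt m(x-x_0),m(t-t_0))$. On $I$ we have $(Z^m)^2-u_j^2\leq5m(Z^m-u_j)^+$. By \eqref{dec} and Gronwall's lemma, $Z^m-u_j\leq2\theta e^{5A}m$, which is less than $m$ for small $\theta$. At time $t_0+A/m$ the supremum of $Z^m$ is $3m$, whereas $u_j\leq2m$ on $I$. Thus $t_1<t_0+A/m$.

If also $8A\theta\max_i|p_{ii}|<1$, then \eqref{dec} and continuity give $|u'|\leq2\theta m$ and $u_j\geq-2\theta m$ on $I$. So $u_j(x_1,t_1)=2m$ for some $x_1$. By \eqref{bump}, $t_1$ is $2m$-good.

\subsection{Case (a) with all $p_{kk}=0$}

Choose $i\neq j$ with $p_{ij}\neq0$, and let $Q$ be the quadratic Taylor polynomial of $f$. Fix a nonzero $\phi\in C_c^\infty(-1,1)$ with $0\leq\phi\leq1$. For $0<\delta\leq\eta$ consider
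\[
\partial_tU_k=c_k\partial_xU_k+Q_k(U),\qquad U(x,0)=\phi(x/\delta)e_j,\qquad0\leq t\leq\eta/\delta.
\]
Let $\Sigma=\{|x|\leq\delta\}$. Suppose that up to some time $|U|\leq2$ and $|U'|\leq A\delta$ on $\Sigma$, and $|U|\leq A\delta$ off $\Sigma$. For $k\neq j$, each $k$-characteristic spends a time $O(\delta)$ in $\Sigma$. Also $|Q_j(U)|\leq C|U||U'|$. Integrating along characteristics gives
\[
|U'|\leq C_0\delta+CA^2\eta\delta,\qquad|U_j|\leq CA^2\eta\delta\ \text{ off }\Sigma,\qquad|U_j-\phi(x/\delta)|\leq CA\eta\ \text{ on }\Sigma.
\]
With $A=2C_0$ and $\eta$ small, the assumed bounds improve. Hence they hold up to time $\eta/\delta$, and $U$ is smooth there. Its support has area $O(\eta^2/\delta^2)$, so
\[
\int U_i(x,\eta/\delta)\de x=\iint Q_i(U)=p_{ij}\eta\int\phi^2+O(\eta^2).
\]
Fix $\eta$ so small that this has modulus at least $c\eta$.

Let $u$ solve \eqref{RDA} with $u_0(x)=\Lambda^{-1}\phi(x/(\delta\Lambda))e_j$, so that $\|u_0\|_X\leq2\delta+\Lambda^{-1}$. Put $U^\Lambda(x,t)=\Lambda u(\Lambda x,\Lambda t)$. With $\delta$ fixed, and as long as $|U^\Lambda|\leq3$,
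\[
(\partial_t-\Lambda^{-1}d_k\partial_x^2-c_k\partial_x)(U_k^\Lambda-U_k)=Q_k(U^\Lambda)-Q_k(U)+O(\Lambda^{-\alpha})+\partial_xO(\Lambda^{-1}).
\]
The last term contributes $O(\Lambda^{-1/2})$ to Duhamel's formula. By Gronwall's lemma, $U^\Lambda\to U$ uniformly up to time $\eta/\delta$ as $\Lambda\to\infty$. Hence $\|u(\Lambda\eta/\delta)\|_1\geq c\eta/2$ for large $\Lambda$. As $\delta$ is arbitrarily small, case (a) is complete.

\subsection{Case (b)}\label{s:cubic}

Choose $j$ and $i_0$, possibly equal, with $\kappa_{jj}\geq0$ and $\kappa_{i_0j}\neq0$. Fix $\phi\in C_c^\infty(-1,1)$ with $\phi\geq0$ and $\int\phi=1$. Let $\eta$ be small, $0<\delta\leq\eta$ and $K\geq2$. Prescribe
\[
u(x,T)=\delta T^{-1/2}\phi(x/\sqrt T)e_j.
\]
Suppose that $\|u(t)\|_1\leq\eta$ on $[T,KT]$ for all large $T$, as long as the solution exists. By \eqref{sup} and continuity, it exists on $[T,KT]$ and $N\leq C\eta$. Below, $o(1)$ refers to $T\to\infty$ with $\eta,\delta,K$ fixed.

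Write $f_j(u)=Vu_j+f_j(u')$ and $g_j(u)=Bu_j+g_j(u')$, where $|B|\leq C|u|$ and
\begin{equation}\label{V}
V=b_{jj}u_j^2+\sum_{k\neq j}a_j^{jk}u_k+O\big(|u|^{2+\alpha}+|u|^\alpha|u'|\big).
\end{equation}
Let $\ell\geq0$ solve $\El_j\ell=(B\ell)_x+V\ell$ with $\ell(T)=u_j(T)$, and put $r=u_j-\ell$.

\paragraph{The remainder is uniformly small.} We claim that
\begin{equation}\label{mu}
\mu:=\sup_{\R\times[T,KT]}\max\{|u'|,|r|\}\leq C_KT^{-3/4}.
\end{equation}
Let $\mu_I$ be the corresponding supremum over a block $I=[s,s']$. For $i\neq j$ we have
\[
|f_i(u)|\leq C\mu_I\Big(\sum_{k\neq i}|u_k|+|u|^2\Big)+C|u|^2|u_j|,\qquad|g_i(u)|\leq C\mu_I|u|+C|u||u_j|.
\]
By Lemma~\ref{L:block} and \eqref{cross}, the terms containing $\mu_I$ contribute at most $CN\mu_I$ to Duhamel's formula, and $|u|^2|u_j|$ contributes at most $C/s$.

For the flux term $|u||u_j|\leq Ns^{-1/2}|u_j|$, split the time integral at $t-\tau$, with $\tau=\sqrt s$. The later part is at most $C\tau^{1/2}s^{-1}$. In the earlier part we use $\partial_xG_i(t-\sigma)=\partial_xG_i(\tau)*G_i(t-\tau-\sigma)$ and \eqref{cross}, which gives the bound $C\tau^{-1/2}s^{-1/2}$. Both bounds equal $Cs^{-3/4}$.

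Next, $\El_jr=(Br+g_j(u'))_x+Vr+f_j(u')$. The flux is $O(\mu_I|u|)$ and the source is $O(\mu_I(|u'|+|u|^2))$. By \eqref{cross} they again contribute at most $CN\mu_I$. Since $N$ is small, we obtain $\mu_I\leq C(\mu_{\{s\}}+s^{-3/4})$. As $\mu_{\{T\}}=0$, iteration over dyadic blocks proves \eqref{mu}.

\paragraph{Upper bound on $E$.} Since $u_j\geq-\mu$, we have $\iint\big(|u'|^3+(u_j^-)^3\big)\leq C\mu^2KT=o(1)$. Integrate \eqref{NF} for $i=i_0$ over $\R\times[T,T']$, where $T'\leq KT$. With \eqref{cubes} we get
\[
|\kappa_{i_0j}|E\leq CN+C(N+E)^2+o(1),
\]
uniformly in $T'$, as long as $N+E$ is small. By continuity, $E\leq C\eta$ on $[T,KT]$ for large $T$. Hence $[w_k]\leq C\eta$ for all $k$.

\paragraph{Lower bound on $E$.} Substitute $u_k=w_k-q_k$ and \eqref{q} into \eqref{V}. The coefficient of $u_j^2$ becomes $\kappa_{jj}\geq0$. So the negative part of $V$ satisfies
\[
V^-\leq C\sum_{k\neq j}|w_k|+V_0,\qquad V_0=C\big(|\tilde q|+|u|^{2+\alpha}+|u|^\alpha|q|\big).
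\]
By \eqref{B1} and the bounds on $q$, we have $\iint V_0\leq C_KT^{(1-\alpha)/2}$.

Let $\underline\ell$ solve $\El_j\underline\ell=(B\underline\ell)_x-V^-\underline\ell$ with $\underline\ell(T)=u_j(T)$. By comparison, $0\leq\underline\ell\leq\ell\leq CT^{-1/2}$ for large $T$. Moreover, $\|\underline\ell(t)\|_1+\iint_{[T,t]}V^-\underline\ell=\delta$, so $[\underline\ell]\leq2\delta$ with drift $B$. Thus \eqref{inter} gives
\[
\iint V^-\underline\ell\leq C\eta\delta+o(1)\leq\delta/2.
\]
Apply \eqref{cut} to $\underline\ell$ on $[T,t]$ with $L=L_0\sqrt t$, where $L_0$ is a large constant depending only on the system. It shows that $\underline\ell(t)$ has mass at least $\delta/4$ in $|x|\leq2L_0\sqrt t$. By \eqref{mu}, the integral of $u_j(t)$ over this interval is at least $\delta/8$. H\"older's inequality gives $\|u_j(t)\|_3^3\geq c\delta^3/t$, and so
\[
c\delta^3\log K-o(1)\leq E\leq C\eta.
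\]
This is false for large $K$. Since the datum has norm $O(\delta)$, case (b) follows.

\subsection{Case (c)}\label{s:gen}

Assume (H1) and (H2). For $W\in X$ and $T\geq2$, solve the decoupled equations
\[
\El_iv_i=\gamma_{ii}(v_i^2)_x+\kappa_{ii}v_i^3,\qquad v_i(T)=W_i,
\]
on $[T,T^2]$. Their solutions are global because $\kappa_{ii}\leq0$. Define
\[
\Phi_T(W)_i=v_i(T^2)+\sum_{j\neq i}\kappa_{ij}S_i(v_j^3)(T^2).
\]
If $\tilde v_i$ solves the same equation with an additional source $F$, Kato's inequality gives
\begin{equation}\label{contr}
\|(v_i-\tilde v_i)(t)\|_1+|\kappa_{ii}|\iint_{[T,t]}|v_i^3-\tilde v_i^3|\leq\|(v_i-\tilde v_i)(T)\|_1+\iint_{[T,t]}|F|.
\end{equation}
Given $\rho_+>\max\{1,\rho\}$, choose a positive row vector $\lambda$ with $\lambda|\Theta|\leq\rho_+\lambda$, and put $\|W\|_\lambda=\sum_i\lambda_i\|W_i\|_1$. By \eqref{contr},
\begin{equation}\label{lip}
\|\Phi_T(W)-\Phi_T(\tilde W)\|_\lambda\leq\rho_+\|W-\tilde W\|_\lambda.
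\end{equation}

\begin{lemma}\label{L:split}
If $T\geq2$ and $\epsilon(T)$ is small, then $u$ exists on $[T,T^2]$, and
\[
\|w(T^2)-\Phi_T(w(T))\|_1\leq C\epsilon(T)^2,\qquad\epsilon(T^2)\leq C\big(\|w(T)\|_1+\epsilon(T)^2\big).
\]
\end{lemma}

\begin{proof}
Work on $[T,T']$, with $T'\leq T^2$ and $D$ small. Put $z_i=\sum_{j\neq i}\kappa_{ij}S_i(u_j^3)$. By \eqref{cubes}, $[z_i]\leq CD$. By Lemma~\ref{L:block} and \eqref{cross}, the part of the source in a block $[s,s']$ contributes at most $CN^3/s$ to $\|z\|_\infty$. Hence
\[
\|z\|_\infty\leq CD^3/T,\qquad\|z(t)\|_2^2\leq CD^4/T,\qquad\iint|z_x|^2\leq CD^4/T,
\]
where the last bound follows from the energy identity. Since $T'\leq T^2$, we have $\iint(|w|^2+|z|^2)\leq CD^2T$. On a block, $\iint_I|z||w_x|\leq CD^3s^{1/4}T^{-1/2}$ by \eqref{B1}, and these bounds sum to at most $CD^3$. Thus $y=w-z$ satisfies
\[
\iint\big(|(w_i^2-y_i^2)_x|+|w_i^3-y_i^3|\big)\leq CD^3.
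\]
By \eqref{NF} and \eqref{cubes}, $y_i$ solves the decoupled equation up to a source of $L^1$-norm at most $CD^2$. Let $v$ be the decoupled solution with datum $w(T)$. Then \eqref{contr} and \eqref{cubes} give
\[
\sup_t\|y-v\|_1+\sum_{j\in J}\iint|u_j^3-v_j^3|\leq CD^2.
\]
Comparing $v$ with $0$ in \eqref{contr}, we deduce $E+\sup_t\|u\|_1\leq C(\|w(T)\|_1+D^2)$. By \eqref{sup}, $D\leq C(\epsilon(T)+D^2)$. Continuity gives $D\leq C\epsilon(T)$ up to $T'=T^2$. The first assertion now follows from the last display, and the second from \eqref{sup}.
\end{proof}

Call a family $W=W^T\in X$, bounded in $L^1$, \emph{concentrated at time $T$} if
\[
\lim_{L\to\infty}\limsup_{T\to\infty}\int_{|x+c_jT|\geq L\sqrt T}|W_j|\de x=0\qquad\text{for all }j\in J.
\]

\begin{lemma}\label{L:model}
If $W$ is concentrated at time $T$, then $\tilde W=\Phi_T(W)$ is concentrated at time $T^2$. For $i\in J$ and $T\to\infty$,
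\[
\int\tilde W_i=\sum_j\Theta_{ij}\int W_j+o(1),\qquad\|\tilde W_i\|_1\leq\sum_j|\Theta_{ij}|\|W_j\|_1+o(1).
\]
For $i\notin J$ we have $\|\tilde W_i\|_1\leq\|W_i\|_1+\sum_j|\Theta_{ij}|\|W_j\|_1$.
\end{lemma}

\begin{proof}
Here constants may depend on the $L^1$-bound for $W$. Fix $j\in J$. By \eqref{contr}, $\|v_j(t)\|_1$ is nonincreasing and $|\kappa_{jj}|\iint|v_j|^3\leq\|W_j\|_1$. The energy identity and Nash's inequality give $\|v_j(t)\|_2^2\leq C(t-T)^{-1/2}$. So \eqref{cut} yields
\begin{equation}\label{cut2}
\int\chi_L|v_j(t)|\de x+|\kappa_{jj}|\iint_{[T,t]}\chi_L|v_j|^3\leq\int_{|x+c_jT|\geq L}|W_j|\de x+C\Big(\frac t{L^2}+\frac{\sqrt t}L\Big).
\end{equation}
Let $\zeta>0$, and take $L=L_0\sqrt t$ with $L_0=L_0(\zeta)$ large. For large $T$, the mass of $|v_j(t)|$ outside $|x+c_jt|\leq2L_0\sqrt t$ is then at most $\zeta$. By H\"older's inequality, $(\|v_j(t)\|_1-\zeta)_+^3\leq16L_0^2t\|v_j(t)\|_3^3$. Dividing by $t$ and integrating over $[T,KT]$ gives $\|v_j(KT)\|_1\leq2\zeta$ for some $K=K(\zeta)$ and all large $T$. In particular, $\|v_j(T^2)\|_1\to0$. Since $\kappa_{jj}\iint v_j^3=\int v_j(T^2)-\int W_j$, the stated relations for the masses and norms follow.

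It remains to prove concentration. The part of $|v_j|^3$ with $t\geq KT$ has integral at most $C\zeta$. By \eqref{cut2} with $L=T$, the part with $t\leq KT$ and $|x+c_jt|\geq2T$ has integral $o(1)$. The rest is supported in $|x+c_it|\leq CKT$. Finally, $G_i(T^2-t)$ has standard deviation $O(T)$. Hence $\tilde W$ is concentrated at time $T^2$.
\end{proof}

Fix $\xi\in\R^n$, take $\phi$ as in \S\ref{s:cubic}, and put $t_k=T^{2^k}$. Define
\begin{equation}\label{data}
u(t_0)=W^0,\qquad W^0_j=\delta\xi_jT^{-1/2}\phi\big((x+c_jT)/\sqrt T\big),\qquad W^{k+1}=\Phi_{t_k}(W^k).
\end{equation}
For fixed $\delta$ and $k$, Lemma~\ref{L:model} gives, as $T\to\infty$,
\begin{equation}\label{mass}
\int W_j^k=\delta(\Theta^k\xi)_j+o(1),\qquad\|W_j^k\|_1\leq\delta\big(|\Theta|^k(|\xi_i|)_i\big)_j+o(1)\qquad(j\in J).
\end{equation}
Put $\epsilon_k=\epsilon(t_k)$ and $\Delta_k=\|w(t_k)-W^k\|_\lambda$. Then $\epsilon_0\leq C\delta$ and $\Delta_0\leq C\delta^2$. As long as $\epsilon_k$ is small, Lemma~\ref{L:split} and \eqref{lip} give
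\begin{equation}\label{rec}
\Delta_{k+1}\leq\rho_+\Delta_k+C\epsilon_k^2,\qquad\epsilon_{k+1}\leq C\big(\|W^k\|_1+\Delta_k+\epsilon_k^2\big).
\end{equation}

\paragraph{Conclusion.} Let $\rho>1$ and fix $\rho_+\in(\rho,\rho^2)$. If $n=2$, take $\xi=e_1$; then $\Theta^k\xi$ has a single nonzero entry, of size comparable to $\rho^k$. If $\Theta\geq0$, take a nonnegative eigenvector $\xi$ for the eigenvalue $\rho$. It has a nonzero entry in $J$, since otherwise $\Theta\xi=0$.

Let $\eta$ be small and $\delta<\eta$. Put $\sigma_k=\delta\rho^k$, and let $k_*$ be the last index with $\sigma_{k_*}\leq\eta$. For large $T$, \eqref{mass} and the last assertion of Lemma~\ref{L:model} give
\[
c\sigma_k\leq\|W^k\|_1\leq C\sigma_k\qquad(k\leq k_*).
\]
Choose $C_1$ large, then $C_2$ large with $(\rho^2-\rho_+)C_2\geq CC_1^2$, and finally $\eta$ small. Induction in \eqref{rec} then yields $\epsilon_k\leq C_1\sigma_k$ and $\Delta_k\leq C_2\sigma_k^2$ for $k\leq k_*$. Therefore
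\[
\|u(t_{k_*})\|_1\geq c\sigma_{k_*}-C\sigma_{k_*}^2\geq c\eta/(2\rho),
\]
although $\|u(t_0)\|_X\leq C\delta$. This proves case (c) and Theorem~\ref{T2}. \qed

\section{Proof of Corollaries~\ref{C1} and~\ref{C2}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorems~\ref{T1} and~\ref{T2}, only the case \eqref{border} remains. Use the data \eqref{data} with $\xi=e_1$, and fix $k_*$. For small $\delta$ and $k\leq k_*$, \eqref{mass} and \eqref{rec} give
\[
\Big|\int u(t_k)\de x-\delta\Theta^ke_1\Big|\leq C_{k_*}\delta^2+o(1).
\]
Since $\Theta^2=\pm\mathrm{Id}$, the vectors $\Theta^ke_1$ alternate between the two axes and stay away from $0$. So the mass has total variation at least $ck_*\delta$ if $\delta$ is small and $T$ is large. As $k_*$ is arbitrary, \eqref{main} fails.

Now let $a_1^{12}=a_2^{12}=0$. There is a positive $\lambda$ with $\lambda|\Theta|=\lambda$. In the $\lambda$-weighted sum of \eqref{kato} the terms $E_j$ cancel, and $\iint|R_i|\leq CN^2$ by Proposition~\ref{P:NF}. With \eqref{sup} we get $N\leq C(\epsilon(1)+N^2)$, and stability follows by continuity.
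\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Assume (i) and take $T=1$. Then $J=\emptyset$, and \eqref{NF} gives
\[
\|w_i(t)-G_i(t-1)*w_i(1)\|_1\leq C\epsilon(1)^2\Big(1+\int_1^t\frac{\mathrm ds}{\sqrt{s(t-s)}}\Big)\leq C\epsilon(1)^2.
\]
Together with the bounds on $q$, this is the $L^1$-part of (ii). The $L^\infty$-part follows from it and from \eqref{B3} with $s=\max\{1,t/2\}$. Clearly (ii) implies (iii).

If (iii) holds, the rest state is stable. So (H1) and (H2) hold by Theorem~\ref{T2}. Suppose $j\in J$, and use the data \eqref{data} with $\xi=e_j$. As $\Theta_{jj}=0$, \eqref{mass} and \eqref{rec} give $\|u_j(T^2)\|_1\leq C\delta^2+o(1)$. But the $j$-th component of $u_{\rm lin}$ has $L^1$-norm $\delta$, and $\|u_0\|_X\leq C\delta$. This contradicts (iii). Hence $J=\emptyset$, that is, $\kappa=0$.
\end{proof}

\section{Future outlook}\label{s:out}

\paragraph{The borderline case.} For $n=2$, Lyapunov stability remains undecided precisely when \eqref{border} holds and $f$ contains the term $u_1u_2$. This term produces a quadratic correction each time $t$ is squared, and our estimates do not determine whether these corrections accumulate.

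\paragraph{Three or more components.} For $n\geq3$ we leave open the case $\rho=1$, and the case $\rho>1$ when some off-diagonal $\kappa_{ij}$ is negative. In the latter case deposits of opposite sign may cancel, so $\rho$ need not be the relevant quantity.

\paragraph{Localized data.} We do not know whether Theorem~\ref{T2} persists for data that are small in a Gaussian-weighted norm.

\begin{thebibliography}{99}
\bibitem{BS} R.~Bianchini and G.~Staffilani. Revisitation of a Tartar's result on a semilinear hyperbolic system with null condition. arXiv:2001.03688.
\bibitem{BB} S.~Bianchini and A.~Bressan. Vanishing viscosity solutions of nonlinear hyperbolic systems. \emph{Ann. of Math.} 161 (2005), 223--342.
\bibitem{BUK} E.~Bukieda. Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization. arXiv:2612.07647.
\bibitem{RS1} B.~de Rijk and G.~Schneider. Global existence and decay in nonlinearly coupled reaction-diffusion-advection equations with different velocities. arXiv:1906.11073.
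\bibitem{RS2} B.~de Rijk and G.~Schneider. Global existence and decay in multi-component reaction-diffusion-advection systems with different velocities: oscillations in time and frequency. arXiv:2007.10789.
\bibitem{EL} M.~Escobedo and H.~A.~Levine. Critical blowup and global existence numbers for a weakly coupled system of reaction-diffusion equations. \emph{Arch. Rational Mech. Anal.} 129 (1995), 47--100.
\bibitem{EZ} M.~Escobedo and E.~Zuazua. Large time behavior for convection-diffusion equations in $\R^N$. \emph{J. Funct. Anal.} 100 (1991), 119--161.
\bibitem{FUJ} H.~Fujita. On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$. \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.
\bibitem{HJ} B.~Haspot and A.~Jana. Vanishing viscosity limit for hyperbolic system of Temple class in 1-d with nonlinear viscosity. arXiv:2407.12766.
\bibitem{HOPF} E.~Hopf. The partial differential equation $u_t+uu_x=\mu u_{xx}$. \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.
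\end{thebibliography}

\end{document}
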